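\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\title{R-parity violating interactions and the B-physics anomalies beyond squark exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Recent explanations of $R_{D^{(*)}}$ in R-parity violating supersymmetry rely on
right-handed down squarks, and are limited by $B\to K^{(*)}\nu\bar\nu$ and by the $Z\tau\tau$
coupling. We turn this limitation into an inequality valid for all 27 complex $\lambda'$
couplings and arbitrary squark masses. We then go past it without adding fields to the Minimal
Supersymmetric Standard Model. A flavour symmetry separates the couplings of one squark from
those of one slepton doublet, whose exchange enhances $b\to c\tau\bar\nu$ with no tree-level
effect on $b\to s\nu\bar\nu$. A single parameter point lies inside the $68\%$ regions of both
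current averages of $(R_D,R_{D^*})$, with and without the preliminary BaBar result. For the
nominal average it lowers $\chi^2$ from $17.1$ to $2.0$. It also accounts for the
$B^+\to K^+\nu\bar\nu$ excess, preserves $R_{K^{(*)}}=1$, and moves the $Z$ and $\tau$
universality tests by less than $0.2\sigma$, with no cancellation in any of these tests. The
scenario predicts $\mathcal B(B_s\to\tau^+\tau^-)\simeq2\times10^{-3}$.
\end{abstract}

\clearpage
\tableofcontents
\clearpage

\section{Introduction}

The hints of Lepton Flavour Universality (LFU) violation in $B$ decays have changed
considerably since R-parity violating (RPV) interactions were first confronted with them.
The present situation is the following.
\begin{enumerate}
\item In the \textit{charged-current} sector one measures
\begin{equation}
R_{D^{(*)}}=\frac{\mathcal B(B\to D^{(*)}\tau\bar\nu)}{\mathcal B(B\to D^{(*)}\ell\bar\nu)},
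\qquad \ell=e,\mu .
\end{equation}
The 2026 release of the Heavy Flavor Averaging Group contains two averages. As reconstructed
in~\cite{Serao}, they read
\begin{align}
\text{I:}\quad &R_D=0.3590\pm0.0240, & R_{D^*}&=0.2798\pm0.0107, \label{eq:avI}\\
\text{II:}\quad &R_D=0.3369\pm0.0223, & R_{D^*}&=0.2619\pm0.0095. \label{eq:avII}
\end{align}
Average I is the nominal one. Average II adds a preliminary BaBar measurement and has a fit
probability of only $1\%$. They differ by $3.73\sigma$ and $2.00\sigma$, respectively, from
the Standard Model (SM) values
\begin{equation}
R_D^{\rm SM}=0.296\pm0.004,\qquad R_{D^*}^{\rm SM}=0.254\pm0.005 .
\end{equation}
In both cases the relative excess is larger in $R_D$ than in $R_{D^*}$.

\item In the \textit{neutral-current} sector, $R_{K^{(*)}}$ now agrees with the SM~\cite{RK}
and acts as a constraint. An excess has appeared instead in
$B^+\to K^+\nu\bar\nu$~\cite{BelleII}. Writing $R^\nu_M$ for $\mathcal B(B\to M\nu\bar\nu)$
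divided by its SM value, one has~\cite{Balta,Belle}
\begin{equation}
R^\nu_K=2.93\pm0.90,\qquad R^\nu_{K^*}<2.7\quad(90\%\ \text{CL}).
\label{eq:nunuexp}
\end{equation}
\end{enumerate}

In the Minimal Supersymmetric Standard Model (MSSM) with RPV couplings, a right-handed down
squark acts as a leptoquark and can enhance $b\to c\tau\bar\nu$~\cite{DM,DH,ADS,HLMY}.
Trifinopoulos~\cite{T18} studied this mechanism with a $U(2)_q\times U(2)_\ell$ flavour
symmetry and decoupled left-handed superpartners. He obtained a partial explanation and
identified the one-loop shift of the $Z\tau\tau$ coupling as the main obstacle. He later
improved the fit by adding superfields whose loops cancel part of that shift~\cite{T19}.
Within the MSSM, Hu, Yang and Zheng~\cite{HYZ} reached agreement at the $2\sigma$ level.
Their charged-current effect, like that of~\cite{ADSS,DSX}, rests on the same squark exchange.

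In this work we first bound what squark exchange can achieve, with no assumption on the
flavour structure. We then construct a scenario which fits the data better than the bound
permits at the same value of the $Z\tau\tau$ shift. It keeps one slepton doublet in the spectrum.

The scalar operator generated by slepton exchange is known~\cite{TW,Zhu,KT}, as is the
$SU(2)_L$ link between $b\to c\tau\bar\nu$ and $b\to s\nu\bar\nu$~\cite{DH}. Scalar operators
are included in model-independent fits~\cite{IKW}, and a light charged Higgs boson with the
opposite quark chirality was proposed in~\cite{Iguro}. To our knowledge, the new elements are
the general bound, Eq.~(\ref{eq:bound}), and a coupling structure in which the slepton and
squark amplitudes can both be large enough while the low-energy constraints are respected.

Section~\ref{sec:model} introduces the operators and the flavour structure.
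Section~\ref{sec:constraints} treats the observables and contains the proof of the bound.
Section~\ref{sec:fit} presents two explicit parameter points, compares them with squark-only
scenarios and discusses their limitations.

\section{R-parity violating interactions with a light slepton doublet}
\label{sec:model}

We consider the baryon-number conserving superpotential~\cite{Barbier}
\begin{equation}
W_{\rm RPV}=\tfrac12\lambda_{ijk}L_iL_jE^c_k+\lambda'_{ijk}L_iQ_jD^c_k,
\qquad \lambda_{ijk}=-\lambda_{jik},
\end{equation}
in the mass basis of the down quarks and charged leptons. Throughout, the renormalised
bilinear RPV terms are set to zero, left-right sfermion mixing is neglected, and the second
Higgs doublet is heavy. We use $v=246.2$~GeV, so that $4G_F/\sqrt2=2/v^2$.

\subsection{Tree-level four-fermion operators}

The exchange of right-handed down squarks gives~\cite{DH,T18}
\begin{equation}
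\mathcal L_{\tilde d}\supset\frac{2}{v^2}\,\epsilon^{ij}_{mn}
\Big[(\bar\nu_{Li}\gamma^\mu\nu_{Lj})(\bar d_{Lm}\gamma_\mu d_{Ln})
-V_{pm}(\bar\ell_{Li}\gamma^\mu\nu_{Lj})(\bar u_{Lp}\gamma_\mu d_{Ln})\Big],
\label{eq:Lsq}
\end{equation}
where $V$ is the CKM matrix and
\begin{equation}
\epsilon^{ij}_{mn}=\frac{v^2}{4}\sum_k\frac{\lambda'^*_{imk}\lambda'_{jnk}}{m^2_{\tilde d_{Rk}}}.
\label{eq:eps}
\end{equation}
Here $k$ labels mass eigenstates, so any flavour mixing among these squarks is included. We
regard each $\epsilon_{mn}$ as a $3\times3$ matrix in lepton space. The matrix $\epsilon_{33}$
is a Gram matrix and hence positive semidefinite.

The doublet $(\tilde\nu_\mu,\tilde\mu_L)$ couples to $\tau_R$ and $b_R$ through
$\mathcal L=-\tilde\nu_\mu J_0+\tilde\mu_LJ_1+\text{h.c.}$, with
\begin{equation}
J_0=-\lambda_{323}\,\bar\tau_R\tau_L+\lambda'_{2m3}\,\bar b_Rd_{Lm},\qquad
J_1=-\lambda_{323}\,\bar\tau_R\nu_{L\tau}+\lambda'_{2m3}V^*_{pm}\,\bar b_Ru_{Lp}.
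\end{equation}
Integrating it out yields $J_0^\dagger J_0/m_{\tilde\nu}^2+J_1^\dagger J_1/m_{\tilde\mu}^2$,
whose semileptonic part is
\begin{equation}
\mathcal L_{\tilde L}=-\lambda_{323}\lambda'^*_{2m3}
\left[\frac{(\bar d_{Lm}b_R)(\bar\tau_R\tau_L)}{m_{\tilde\nu}^2}
+\frac{V_{pm}(\bar u_{Lp}b_R)(\bar\tau_R\nu_{L\tau})}{m_{\tilde\mu}^2}\right]+\text{h.c.}
\label{eq:Lsl}
\end{equation}
The masses obey $m_{\tilde\mu}^2-m_{\tilde\nu}^2=m_W^2|\cos2\beta|$.

Eq.~(\ref{eq:Lsl}) avoids both obstacles met by the squark. The neutral partner of the charged
current contains taus instead of neutrinos, and no sizeable coupling to the top quark is needed.

\subsection{Flavour structure}
\label{sec:flavour}

The two mediators cannot be combined with generic couplings. If $\lambda'_{223}$ and
$\lambda'_{232}$ are both present, the sneutrino mediates $B_s$ mixing at tree level. If the
light squark is the sbottom, the product $\lambda'_{223}\lambda'_{333}$ induces
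$b\to s\nu_\mu\bar\nu_\tau$.

Both problems are removed by an approximate symmetry $\mathcal G_f=U(1)^3$ with charges
\begin{align}
L_1&\sim(1,0,0), & E^c_1&\sim(-1,0,0), & D_1^c&\sim(0,0,-1),\notag\\
L_2&\sim(0,1,0), & E^c_2&\sim(0,-1,0), & D_2^c&\sim(0,0,0),\\
L_3&\sim(0,0,1), & E^c_3&\sim(0,-1,-1), & D_3^c&\sim(0,-1,0),\notag
\end{align}
all other superfields being neutral. The only neutral products $L_iD^c_k$ are $L_2D_3^c$ and
$L_3D_1^c$. The only neutral product $L_iL_jE_k^c$ is $L_2L_3E_3^c$. The allowed couplings are
therefore
\begin{equation}
\lambda_{323},\qquad \lambda'_{2m3},\qquad \lambda'_{3m1}.
\end{equation}
We impose this pattern at the superpartner scale. We assume that $\mathcal G_f$ is broken only
by the diagonal Yukawa couplings $y_d$, $y_b$ and $y_\tau$, so that the other trilinear
couplings arise only from loops containing these.

The symmetry makes the soft masses of $L_i$ and $D_k^c$ diagonal and leaves their values free.
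We keep $(\tilde\nu_\mu,\tilde\mu_L)$ and the first-generation squark $\tilde d_R$, of mass $M$.
The other sfermions and the gluino are placed at a higher scale $\widetilde m$, and the
electroweakinos above $M$. The two light multiplets then have no RPV coupling in common.

The directions in quark-doublet space are not fixed by $\mathcal G_f$. We take
\begin{equation}
\lambda'_{2m3}=\lambda'\,(-\sin\theta,\ \cos\theta,\ 0),\qquad
\lambda'_{3m1}=(0,\ \lambda'_{321},\ \lambda'_{331}),
\label{eq:texture}
\end{equation}
with all couplings real in the standard CKM phase convention. Let $\delta=\theta_C-\theta$,
where $\theta_C$ is the Cabibbo angle. The smuon then couples to $u_L$ and $c_L$ with strengths
$\lambda'\sin\delta$ and $\lambda'\cos\delta$, up to corrections of order $V_{cb}^2$.

\section{Constraints from low-energy observables}
\label{sec:constraints}

We use $\sin\theta_C=0.225$, $|V_{cs}|=0.973$, $V_{cb}=0.041$, $V_{ts}=-0.0403$,
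$|V_{td}|=0.0085$, and $V_{ub}=0.0037\,e^{-i\gamma}$ with $\gamma=66^\circ$. The running quark
masses are $m_b(m_b)=4.18$~GeV, $m_s(m_b)=0.08$~GeV and $m_t=163$~GeV. We abbreviate
\begin{equation}
e\equiv\epsilon^{33}_{33}\ge0 .
\end{equation}
This quantity controls the loop effects in $Z$ and $\tau$ decays.

\subsection{$B\to D^{(*)}\tau\bar\nu$}

At the scale $m_b$ we write
\begin{equation}
\mathcal L=-\frac{2V_{cb}}{v^2}\Big[(1+C_V)(\bar c_L\gamma_\mu b_L)(\bar\tau_L\gamma^\mu\nu_L)
+C_S(\bar c_Lb_R)(\bar\tau_R\nu_L)\Big].
\end{equation}
Eqs.~(\ref{eq:Lsq}), (\ref{eq:Lsl}) and (\ref{eq:texture}) give
\begin{equation}
C_V=e+\frac{V_{cs}}{V_{cb}}\,\epsilon^{33}_{23},\qquad
C_S=\eta_S\,\frac{v^2\lambda_{323}\lambda'\cos\delta}{2V_{cb}\,m_{\tilde\mu}^2}.
\label{eq:CVCS}
\end{equation}
The QCD factor $\eta_S=m_b(m_b)/m_b(m_{\tilde\mu})$ is $1.5$ at the weak scale and $1.9$ at
4~TeV. For real coefficients, the ratios
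$r_{D^{(*)}}=R_{D^{(*)}}/R_{D^{(*)}}^{\rm SM}$ are, by Eqs.~(2.3) and (2.4) of~\cite{IKW},
\begin{align}
r_D&=(1+C_V)^2+1.49\,(1+C_V)C_S+1.01\,C_S^2,\label{eq:rD}\\
r_{D^*}&=(1+C_V)^2+0.11\,(1+C_V)C_S+0.04\,C_S^2.\label{eq:rDs}
\end{align}
Squarks alone imply $r_D=r_{D^*}$, while a positive $C_S$ gives the observed ordering
$r_D>r_{D^*}$. The same reference provides
\begin{align}
\mathcal B(B_c\to\tau\bar\nu)&=0.022\,(1+C_V+4.35\,C_S)^2,\\
P_\tau^D&=0.331\,\big[(1+C_V)^2+4.50\,(1+C_V)C_S+3.04\,C_S^2\big]/r_D,
\end{align}
where $P_\tau^D$ is the tau polarisation in $B\to D\tau\bar\nu$.

\subsection{$B\to K^{(*)}\nu\bar\nu$}

Including the SM, the coefficient of
$(2/v^2)(\bar\nu_L\gamma^\mu\nu_L)(\bar d_{Lm}\gamma_\mu b_L)$, for $m=1,2$, is the matrix
\begin{equation}
N_m=\epsilon_{m3}-\kappa\,V_{tb}V_{tm}^*\,\mathbf 1,\qquad
\kappa=\frac{\alpha X_t}{2\pi s_W^2}=7.91\times10^{-3},
\label{eq:Nm}
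\end{equation}
with $X_t=1.469$. In our scenario only the $\tau\tau$ entry of $N_2$ is modified, and
\begin{equation}
R_K^\nu=R_{K^*}^\nu=\frac{2+(1+x)^2}{3},\qquad x=\frac{\epsilon^{33}_{23}}{\kappa|V_{ts}|}.
\label{eq:Rnu}
\end{equation}
The limit in (\ref{eq:nunuexp}) requires $x<1.47$. For comparison, the best-fit values
$\lambda'_{333}=0.66$, $\lambda'_{323}=0.12$ and $m_{\tilde b_R}=900$~GeV quoted in~\cite{T18}
give $x\simeq4.7$ and are excluded.

For the general bound we also allow right-handed quark currents, which left-handed squarks
generate. Call their coefficient matrices $N'_m$, and let $\|\cdot\|$ be the Frobenius norm.
With $p_\pm=\|N_2\pm N_2'\|/(\sqrt3\,\kappa|V_{ts}|)$, Eq.~(3.11) of~\cite{Balta} takes the form
\begin{equation}
R_K^\nu=p_+^2,\qquad R_{K^*}^\nu=0.17\,p_+^2+0.83\,p_-^2 .
\end{equation}
The one-sided $90\%$ CL limits are $R_K^\nu<4.1$ and $R_{K^*}^\nu<2.7$. On this region
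$p_++p_-$ is largest when both are saturated, at $p_+=2.025$ and $p_-=1.553$. The triangle
inequality $2\|N_2\|\le\|N_2+N_2'\|+\|N_2-N_2'\|$ then gives
\begin{equation}
\|N_2\|^2\le9.6\,\kappa^2|V_{ts}|^2 .
\label{eq:N2}
\end{equation}
For $b\to d$, the limits of~\cite{Belle} and the SM rates of~\cite{Bause} give
$R_\pi^\nu,R_\rho^\nu<120$. The axial current dominates $B\to\rho$ as it does $B\to K^*$, so the
same argument yields
\begin{equation}
\|N_1\|^2\le360\,\kappa^2|V_{td}|^2 .
\label{eq:N1}
\end{equation}

\subsection{The limit of squark exchange}
\label{sec:bound}

In this subsection the couplings $\lambda'_{ijk}$ are arbitrary complex numbers, the squark
masses are arbitrary, and slepton exchange is absent. The amplitude for
$b\to c\ell_i\bar\nu_j$, in SM units, is the $ij$ entry of
\begin{equation}
A=\mathbf 1+\sum_m\frac{V_{cm}}{V_{cb}}\,\epsilon_{m3}.
\end{equation}
Denote the rows of $A$ by $A_e$, $A_\mu$, $A_\tau$. Normalising to the mean of the electron and
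muon rates, as in~\cite{T18,HYZ}, we have
\begin{equation}
r\equiv r_D=r_{D^*}=\frac{\|A_\tau\|^2}{\frac12\left(\|A_e\|^2+\|A_\mu\|^2\right)} .
\end{equation}

We eliminate $\epsilon_{13}$ and $\epsilon_{23}$ with (\ref{eq:Nm}) and use the unitarity
relation $V_{cd}V_{td}^*+V_{cs}V_{ts}^*=-V_{cb}V_{tb}^*$. This gives
\begin{equation}
A=c\,\mathbf 1+\epsilon_{33}+N,\qquad c=1-\kappa|V_{tb}|^2=0.992,\qquad
N=\frac{V_{cd}N_1+V_{cs}N_2}{V_{cb}} .
\label{eq:A}
\end{equation}
By (\ref{eq:N2}) and (\ref{eq:N1}),
\begin{equation}
n\equiv\|N\|\le7.56\times10^{-3}\sqrt{9.6}+3.69\times10^{-4}\sqrt{360}<0.031 .
\end{equation}
Let $n_\tau$ be the norm of the third row of $N$ and $n_\ell$ that of its first two rows, so
that $n_\tau^2+n_\ell^2=n^2$. Let
$\bar e=\frac12(\epsilon_{33}^{11}+\epsilon_{33}^{22})\ge0$ and $t=1+\bar e/c\ge1$.

Positivity of $\epsilon_{33}$ implies
$|\epsilon_{33}^{31}|^2+|\epsilon_{33}^{32}|^2\le2e\bar e$. The third row of
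$c\mathbf 1+\epsilon_{33}$ therefore has squared norm at most $(c+e)^2+2e\bar e$. This does not
exceed $(c+e)^2t^2$, because $(c+e)^2\ge ce$. Hence
\begin{equation}
\|A_\tau\|\le(c+e)\,t+n_\tau .
\label{eq:num}
\end{equation}
The diagonal entries alone show that the first two rows of $c\mathbf 1+\epsilon_{33}$ have
joint norm at least $\sqrt2\,(c+\bar e)=\sqrt2\,ct$. Hence
\begin{equation}
\sqrt{\tfrac12\left(\|A_e\|^2+\|A_\mu\|^2\right)}\ge ct-\frac{n_\ell}{\sqrt2}.
\label{eq:den}
\end{equation}
Combining (\ref{eq:num}) and (\ref{eq:den}) and applying the Cauchy--Schwarz inequality,
\begin{equation}
t\,\big[c(\sqrt r-1)-e\big]\le n_\tau+\sqrt{r/2}\;n_\ell\le n\sqrt{1+r/2}.
\end{equation}
The right-hand side is non-negative and $t\ge1$, so we conclude that
\begin{equation}
\boxed{\;c\,(\sqrt r-1)\le e+n\sqrt{1+r/2},\qquad n<0.031.\;}
\label{eq:bound}
\end{equation}
No expansion in the tree-level amplitudes has been made.

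A stronger bound holds if the squarks couple only to the third lepton generation. Then $N_1$
and $N_2$ are diagonal with two SM entries each, and (\ref{eq:A}) gives
\begin{equation}
\sqrt r\le c+e+7.56\times10^{-3}\sqrt{7.6}+3.69\times10^{-4}\sqrt{358}\simeq1.020+e .
\label{eq:boundtau}
\end{equation}

\subsection{$Z$ couplings and $\tau\to\ell\nu\bar\nu$}

Loops of a squark and a top quark modify the axial $Z$ coupling $a_\tau$ and the leptonic tau
decay rates~\cite{FPP}. Let $R_\tau$ be such a rate, normalised to muon decay and to the SM.
The loops do not depend on the generation of the squark. In our notation, their contributions
in Eqs.~(19) and (20) of~\cite{T19} are
\begin{equation}
\frac{a_\tau}{a_e}=1-\frac{3m_t^2\,e}{4\pi^2v^2}\left(\log\frac{M^2}{m_t^2}-1\right),\qquad
R_\tau=1-\frac{3m_t^2\,e}{4\pi^2v^2}\left(\log\frac{M^2}{m_t^2}-\frac12\right).
\label{eq:Z}
\end{equation}
For $M=1.6$~TeV these equal $1-0.119\,e$ and $1-0.135\,e$. Several squarks contribute with the
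same sign. The shift of the vector ratio $v_\tau/v_e$ is that of $a_\tau/a_e$ divided by
$1-4s_W^2$.

We use the same data as~\cite{T18}: $a_\tau/a_e=1.0019\pm0.0015$,
$v_\tau/v_e=0.959\pm0.029$, and an uncertainty of $0.003$ on $R_\tau$. Stau exchange adds
$v^2\lambda_{323}^2/(2\widetilde m^2)$ to $R_\tau$ in the muon channel. This is below
$10^{-4}$ at the points considered later.

\subsection{$B\to\tau\bar\nu$}

Both mediators contribute to this decay. Relative to the SM,
\begin{equation}
R_{B\to\tau\bar\nu}=\left|1+e+\frac{1}{V_{ub}}\left(V_{us}\,\epsilon_{23}^{33}
+\frac{m_B^2}{m_\tau m_b}\,V_{cb}\,C_S\tan\delta\right)\right|^2 ,
\end{equation}
and the inputs of~\cite{T18} correspond to a measured value of $1.1\pm0.3$.

Take $C_S=0.12$ and the squark couplings of Section~\ref{sec:fit}. A slepton coupled through
$\lambda'_{223}$ alone, i.e.\ $\theta=0$, gives $R_{B\to\tau\bar\nu}\simeq3.4$ and is excluded.
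Agreement within $2\sigma$ requires
\begin{equation}
\theta\gtrsim0.13 .
\label{eq:theta}
\end{equation}
The slepton must thus couple to a doublet close to the one containing the charm quark.

\subsection{Meson mixing}

The sneutrino is a complex field and couples to quarks only through $\bar b_Rd_{Lm}$. The
product $J_0^\dagger J_0$ therefore contains no $\Delta F=2$ term. At one loop, a sfermion of
mass $m$ with couplings $g_1$, $g_2$ to two left-handed quarks generates
$-C(\bar q_{L1}\gamma_\mu q_{L2})^2$. By Eq.~(42) of~\cite{HYZ}, the coefficient and the
resulting mass difference of the meson $P$ are
\begin{equation}
|C|=\frac{|g_1g_2|^2}{128\pi^2m^2},\qquad \Delta M_P^{\rm NP}=\frac23f_P^2m_PB_P|C| .
\end{equation}
We take $f_K=156$~MeV, $f_D=212$~MeV and the weak-scale bag factors $B_K\simeq0.43$,
$B_D\simeq0.6$. Then
\begin{align}
\frac{\Delta M_K^{\rm NP}}{\Delta M_K^{\rm exp}}&\simeq
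\frac{9.9\times10^{11}\,\text{GeV}^2}{128\pi^2}\,
\frac{(\lambda'^2\sin\theta\cos\theta)^2}{m_{\tilde\nu}^2},\label{eq:K}\\
\frac{\Delta M_D^{\rm NP}}{\Delta M_D^{\rm exp}}&\simeq
\frac{5.1\times10^{12}\,\text{GeV}^2}{128\pi^2}
\left[\frac{(\lambda'^2\sin\delta\cos\delta)^2}{m_{\tilde\mu}^2}+\frac{|g_ug_c|^2}{M^2}\right],
\end{align}
where $g_p=V_{pm}\lambda'_{3m1}$. Since $\theta+\delta=\theta_C$, the two slepton terms cannot
vanish together, in line with the general observation of~\cite{Blum}.

The short-distance SM contribution to $\Delta M_K$ has an uncertainty of about one third of the
measured value~\cite{BG}, and long-distance effects add to this. We require (\ref{eq:K}) to be
below $0.5$. With (\ref{eq:theta}) this gives
\begin{equation}
\lambda'\lesssim0.44\,(m_{\tilde\nu}/\text{TeV})^{1/2}.
\end{equation}
For a heavy doublet and $C_S=0.12$, Eq.~(\ref{eq:CVCS}) then implies
$\lambda_{323}\gtrsim0.19\,(m_{\tilde\nu}/\text{TeV})^{3/2}$. The perturbativity condition
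$\lambda_{323}<\sqrt{4\pi}$ restricts the doublet to $m_{\tilde\nu}\lesssim7$~TeV.

The kaon amplitude has the phase of $(V_{ud}V_{us}^*)^2$ and does not contribute to
$\varepsilon_K$. This relies on the assumed reality of $\lambda'_{213}/\lambda'_{223}$, which
must hold to about $10^{-3}$.

Because $\lambda'_{233}=0$, only the squark box contributes to $B_s$ mixing. With the SM loop
function $S_0=2.31$,
\begin{equation}
\frac{\Delta M_{B_s}}{\Delta M_{B_s}^{\rm SM}}\simeq1+\frac{x^2\kappa^2M^2}{m_W^2S_0}.
\end{equation}
Neither box contributes to $B_d$ mixing.

\subsection{$B_s\to\tau^+\tau^-$ and $B\to K\tau^+\tau^-$}

At the scale $m_b$, the operator $(\bar s_Lb_R)(\bar\tau_R\tau_L)$ in (\ref{eq:Lsl}) has a
coefficient of magnitude
\begin{equation}
G=\frac{2V_{cb}C_S}{v^2}\,\frac{m_{\tilde\mu}^2}{m_{\tilde\nu}^2}\,\frac{\cos\theta}{\cos\delta}.
\end{equation}
The hadronic matrix element has modulus $f_{B_s}m_{B_s}^2/[2(m_b+m_s)]$, and the lepton spin
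sum is $m_{B_s}^2-2m_\tau^2$. The SM amplitude is about $2\%$ of the total and can be dropped.
With $\beta_\tau(q^2)=\sqrt{1-4m_\tau^2/q^2}$,
\begin{equation}
\Gamma(B_s\to\tau^+\tau^-)=\frac{G^2f_{B_s}^2m_{B_s}^3\,(m_{B_s}^2-2m_\tau^2)}{64\pi\,(m_b+m_s)^2}\,
\beta_\tau(m_{B_s}^2).
\end{equation}
For $f_{B_s}=230$~MeV and a lifetime of $1.52$~ps,
\begin{equation}
\mathcal B(B_s\to\tau^+\tau^-)=0.16\,C_S^2
\left(\frac{m_{\tilde\mu}^2\cos\theta}{m_{\tilde\nu}^2\cos\delta}\right)^2 ,
\label{eq:Bstt}
\end{equation}
to be compared with the $90\%$ CL limit $5.2\times10^{-3}$~\cite{Bstt}. The $B_d$ mode is
suppressed by $\tan^2\theta$ and is far below its limit.

The same operator gives
\begin{equation}
\frac{d\Gamma(B\to K\tau^+\tau^-)}{dq^2}=\frac{G^2\,|\vec p_K|\,\beta_\tau(q^2)}{512\pi^3m_B^2}
\left(\frac{m_B^2-m_K^2}{m_b-m_s}\right)^2f_0^2(q^2)\,(q^2-2m_\tau^2).
\end{equation}
Overestimating the scalar form factor by the constant $f_0=0.9$, we obtain a branching ratio of
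about $2\times10^{-4}$ at our points. The limit is $5.6\times10^{-4}$~\cite{Ktt}.

\subsection{$K\to\pi\nu\bar\nu$ and $B\to K^{(*)}\ell^+\ell^-$}

The heavy sbottom mediates $s\to d\nu_\mu\bar\nu_\mu$ with
\begin{equation}
|\epsilon^{22}_{12}|=\frac{v^2\lambda'^2\sin\theta\cos\theta}{4\widetilde m^2}.
\end{equation}
In the same units the SM amplitude for $K^+\to\pi^+\nu\bar\nu$ is about $4\times10^{-6}$ per
flavour. We choose $\widetilde m$ so that $|\epsilon_{12}^{22}|<5\times10^{-7}$, which changes
the rate by less than $10\%$. This is a second reason why the light squark cannot be the sbottom.

There is no tree-level contribution to $b\to s\mu^+\mu^-$ or $b\to se^+e^-$. The sneutrino
loops that survive at large $\widetilde m$ are proportional to
$\lambda'_{233}\lambda'^*_{223}$~\cite{HYZ} and vanish here. The $\tilde d_R$ photon penguin is
lepton universal and, by Eq.~(20) of~\cite{HYZ}, shifts $C_9$ by less than $10^{-3}$. Hence
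$R_{K^{(*)}}$ keeps its SM value.

\section{Numerical results and discussion}
\label{sec:fit}

We measure the agreement with each average by
\begin{equation}
\chi^2=\frac{z_D^2+z_{D^*}^2-2\rho\,z_Dz_{D^*}}{1-\rho^2},\qquad
z_{D^{(*)}}=\frac{R^{\rm exp}_{D^{(*)}}-r_{D^{(*)}}R^{\rm SM}_{D^{(*)}}}{\sigma_{D^{(*)}}},
\end{equation}
with experimental and SM errors added in quadrature. We fix the total correlations,
$\rho_{\rm I}=-0.33$ and $\rho_{\rm II}=-0.44$, by requiring that the SM point reproduce the
quoted significances. As a check, the minimum along $r_D=r_{D^*}$ is then $1.1$ for both
averages, as found in~\cite{Serao}. The $68\%$ region is $\chi^2<2.3$.

Table~\ref{tab:points} defines two points. Point A has a heavy slepton doublet and is our main
result. Point B has a weak-scale doublet, with $\tan\beta\simeq4.5$, and much smaller slepton
couplings. Both have
\begin{equation}
M=1.6~\text{TeV},\qquad \lambda'_{331}=0.6,\qquad \lambda'_{321}=0.12,\qquad \theta=0.17 ,
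\end{equation}
so that $e=2.1\times10^{-3}$, $\epsilon_{23}^{33}=4.26\times10^{-4}$, $x=1.34$ and $C_V=0.0122$.
Table~\ref{tab:obs} follows by direct substitution into the formulae of
Section~\ref{sec:constraints}. No scan or simulation is involved.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|c|c|c||c|}
\hline
Point & $m_{\tilde\nu}$ & $m_{\tilde\mu}$ & $\lambda'$ & $\lambda_{323}$ & $\widetilde m$ & $C_S$\\ \hline
A & 4 TeV & 4 TeV & 0.70 & 1.96 & 50 TeV & 0.120\\ \hline
B & 95 GeV & 122 GeV & 0.11 & 0.0088 & 10 TeV & 0.072\\ \hline
\end{tabular}
\caption{Parameters of the two points and the resulting scalar coefficient.}
\label{tab:points}
\end{table}

\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
Observable & SM & A & B & Data or requirement\\ \hline
$R_D$ & 0.296 & 0.361 & 0.337 & Eqs.~(\ref{eq:avI}), (\ref{eq:avII})\\
$R_{D^*}$ & 0.254 & 0.264 & 0.262 & Eqs.~(\ref{eq:avI}), (\ref{eq:avII})\\
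$R_K^\nu$ & 1 & 2.49 & 2.49 & $2.93\pm0.90$\\
$R_{K^*}^\nu$ & 1 & 2.49 & 2.49 & $<2.7$\\
$10^3\,(a_\tau/a_e-1)$ & 0 & $-0.25$ & $-0.25$ & $1.9\pm1.5$\\
$10^3\,(v_\tau/v_e-1)$ & 0 & $-3.3$ & $-3.3$ & $-41\pm29$\\
$10^3\,(R_\tau-1)$ & 0 & $-0.3$ & $-0.3$ & uncertainty $3$\\
$R_{B\to\tau\bar\nu}$ & 1 & 1.35 & 1.20 & $1.1\pm0.3$\\
$\Delta M_K^{\rm NP}/\Delta M_K^{\rm exp}$ & 0 & 0.33 & 0.35 & $<0.5$\\
$\Delta M_D^{\rm NP}/\Delta M_D^{\rm exp}$ & 0 & 0.22 & 0.15 & $<1$\\
$\Delta M_{B_s}/\Delta M_{B_s}^{\rm SM}$ & 1 & 1.02 & 1.02 & $0.93$ to $1.29$~\cite{HYZ}\\
$10^3\,\mathcal B(B_s\to\tau^+\tau^-)$ & $<10^{-3}$ & 2.3 & 2.2 & $<5.2$\\
$\mathcal B(B_c\to\tau\bar\nu)$ & 0.022 & 0.052 & 0.039 & $<0.6$~\cite{IKW}\\
$P_\tau^D$ & 0.33 & 0.44 & 0.40 & prediction\\ \hline
\end{tabular}
\caption{Low-energy observables at the two points.}
\label{tab:obs}
\end{table}

Point A lies inside the $68\%$ regions of both averages, and point B reproduces the central
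values of average II. At both points the tension in $R_K^\nu$ falls from $2.1\sigma$ to
$0.5\sigma$. Table~\ref{tab:chi} compares them with the best that squarks alone could do at the
same value of $e$. The squark rows are lower bounds. They let the $b\to s\nu\bar\nu$ and
$b\to d\nu\bar\nu$ rates reach their limits and ignore meson mixing altogether.

\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
Scenario & $r_D$ & $r_{D^*}$ & $\chi^2_{\rm I}$ & $\chi^2_{\rm II}$\\ \hline
SM & 1 & 1 & 17.1 & 6.2\\
Squarks coupled to $L_3$ only, Eq.~(\ref{eq:boundtau}) & $\le1.045$ & $=r_D$ & $\gtrsim8.2$ & $\gtrsim1.5$\\
Squarks with arbitrary $\lambda'$, Eq.~(\ref{eq:bound}) & $\le1.084$ & $=r_D$ & $\gtrsim3.4$ & $\gtrsim1.1$\\ \hline
Point A & 1.220 & 1.039 & 2.0 & 1.7\\
Point B & 1.138 & 1.033 & 4.4 & 0.0\\ \hline
\end{tabular}
\caption{Comparison with squark exchange at $e=2.1\times10^{-3}$.}
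\label{tab:chi}
\end{table}

A squark-only model enters the $68\%$ region of average I only for $r>1.097$. If the squarks
couple only to $L_3$, Eq.~(\ref{eq:boundtau}) then demands $e>0.027$. For masses above 1.2~TeV,
Eq.~(\ref{eq:Z}) puts $a_\tau/a_e$ at least $3\sigma$ below its measured value. With arbitrary
couplings, Eq.~(\ref{eq:bound}) still demands $e>0.008$, about four times our value. The obstacle
found in~\cite{T18} is thus a property of squark exchange, and the RPV MSSM can avoid it.
Should average II be confirmed, squarks alone would give an acceptable fit and our gain would
be modest.

We next turn to direct searches, for which we can offer only estimates. The squark decays mainly
to $t\tau$ and $b\nu$, and its mass exceeds the Run 2 pair-production limits~\cite{ATLASLQ}. The
slepton is tested by di-tau production from $b\bar s$ and $s\bar b$ collisions. Let $\xi$ be the
ratio of the strange and bottom parton densities, which we assume to be at most 4.
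\begin{itemize}
\item At point A the sneutrino acts approximately as a contact interaction of strength
$G_0=\lambda_{323}\lambda'\cos\theta/m_{\tilde\nu}^2=0.085~\text{TeV}^{-2}$, with
$\hat\sigma=G_0^2\hat s/(192\pi)$. A left-handed vector $bb\tau\tau$ operator with coefficient
$1/\Lambda^2$ has $\hat\sigma=\hat s/(144\pi\Lambda^4)$. The rates are equal for
$\Lambda^{-2}=G_0\sqrt{3\xi/2}$, that is $\Lambda\gtrsim2.2$~TeV. The di-tau tails probe such
third-generation operators up to roughly 1 to 1.6~TeV~\cite{tails}. The resonance itself lies
beyond the mass range of~\cite{CMS}. The mono-tau bound in the contact limit,
$|C_S|<0.55$~\cite{IKW}, is satisfied.

\item At point B the doublet decays almost entirely to two jets. Its mass exceeds the LEP
limits for such decays~\cite{Barbier}, and pair production of a lightest slepton decaying in
this way is unconstrained at the LHC~\cite{ABC}. In the narrow-width approximation,
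\begin{equation}
\sigma(pp\to\tilde\nu,\tilde\nu^*\to\tau\tau)\simeq
2\xi\,\frac{\lambda_{323}^2}{3y_b^2}\,\sigma(b\bar b\to h)\lesssim1~\text{pb}.
\end{equation}
Here $y_b\simeq0.0165$ and $\sigma(b\bar b\to h)\approx1.2$~pb refer to a SM-like Higgs boson of
95~GeV~\cite{YR4}. The signal lies under the $Z$ peak, where the limits are a few pb or
weaker~\cite{CMS}.
\end{itemize}
A dedicated recast is needed to establish the exact margins. We make no claim for slepton
masses between the two points, where resonant di-tau searches are more restrictive.

The scenario has three further limitations. The first concerns neutrino masses. The one-loop
$\lambda'$ contribution requires products $\lambda'_{imk}\lambda'_{jkm}$, all of which vanish
for (\ref{eq:texture}). The leptonic coupling, however, gives~\cite{Barbier}
\begin{equation}
m_\nu\simeq\frac{\lambda_{323}^2\,m_\tau^2\,(A_\tau-\mu\tan\beta)}{8\pi^2\,\widetilde m^2}.
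\end{equation}
For $A_\tau-\mu\tan\beta=1$~TeV this is $0.03$~eV at point B and $60$~eV at point A. Point A
therefore needs a cancellation in this combination, of the kind also required in~\cite{T18}.
At both points, keeping the renormalised bilinear terms small is an additional tuning.

Second, we do not explain the split spectrum or the directions in (\ref{eq:texture}). At point A
the coupling $\lambda_{323}$ also becomes non-perturbative at a scale of order $10^3$~TeV.

Third, the lepton-universal tensions in $b\to s\ell^+\ell^-$ rates and angular observables are
left as in the SM. We also note that the averages were obtained with SM signal shapes. A scalar
operator changes these shapes, so a definitive fit must use the experimental
likelihoods~\cite{PR}.

\section{Conclusions}

We have shown that CKM unitarity and the positivity of the squark-exchange coefficients bound
$R_{D^{(*)}}$ in terms of the di-neutrino rates and of the parameter controlling the
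$Z\tau\tau$ coupling, for any $\lambda'$ couplings. We have then shown that the MSSM field
content can do better than this bound. With one squark and one slepton doublet, kept apart by a
$U(1)^3$ flavour symmetry, both present averages of $R_{D^{(*)}}$ are described within their
$68\%$ regions. The $B^+\to K^+\nu\bar\nu$ rate is reproduced, while $R_{K^{(*)}}$ and the $Z$
and $\tau$ universality tests remain close to their SM values.

The scenario can be tested. The excess must lie mostly in $R_D$, with $R_{D^*}\simeq0.26$, and
the tau polarisation in $B\to D\tau\bar\nu$ rises to $0.40$--$0.44$. At our points
$B\to K^*\nu\bar\nu$ is close to its present limit, and
$\mathcal B(B_s\to\tau^+\tau^-)\simeq2\times10^{-3}$. An improvement of the latter limit by a
factor of three would exclude both points.

\begin{thebibliography}{99}
\bibitem{Serao} R.~Serao, A.~Capolupo and G.~Pisacane, arXiv:2612.02076.
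\bibitem{RK} LHCb Collaboration, arXiv:2212.09152.
\bibitem{BelleII} Belle II Collaboration, arXiv:2311.14647.
\bibitem{Balta} G.~Balt\`a, A.~Crivellin, J.~Matias and M.~Novoa-Brunet, arXiv:2609.40072.
\bibitem{Belle} Belle Collaboration, arXiv:1702.03224.
\bibitem{DM} N.~G.~Deshpande and A.~Menon, arXiv:1208.4134.
\bibitem{DH} N.~G.~Deshpande and X.-G.~He, arXiv:1608.04817.
\bibitem{ADS} W.~Altmannshofer, P.~S.~B.~Dev and A.~Soni, arXiv:1704.06659.
\bibitem{HLMY} Q.-Y.~Hu, X.-Q.~Li, Y.~Muramatsu and Y.-D.~Yang, arXiv:1808.01419.
\bibitem{T18} S.~Trifinopoulos, arXiv:1807.01638.
\bibitem{T19} S.~Trifinopoulos, arXiv:1904.12940.
\bibitem{HYZ} Q.-Y.~Hu, Y.-D.~Yang and M.-D.~Zheng, arXiv:2002.09875.
\bibitem{ADSS} W.~Altmannshofer, P.~S.~B.~Dev, A.~Soni and Y.~Sui, arXiv:2002.12910.
\bibitem{DSX} P.~S.~B.~Dev, A.~Soni and F.~Xu, arXiv:2106.15647.
\bibitem{TW} M.~Tanaka and R.~Watanabe, arXiv:1212.1878.
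\bibitem{Zhu} J.~Zhu et al., arXiv:1602.06491.
\bibitem{KT} Y.~Kao and T.~Takeuchi, arXiv:0909.0042.
\bibitem{IKW} S.~Iguro, T.~Kitahara and R.~Watanabe, arXiv:2405.06062.
\bibitem{Iguro} S.~Iguro, arXiv:2201.06565.
\bibitem{Barbier} R.~Barbier et al., arXiv:hep-ph/0406039.
\bibitem{Bause} R.~Bause, H.~Gisbert, M.~Golz and G.~Hiller, arXiv:2109.01675.
\bibitem{FPP} F.~Feruglio, P.~Paradisi and A.~Pattori, arXiv:1705.00929.
\bibitem{Blum} K.~Blum, Y.~Grossman, Y.~Nir and G.~Perez, arXiv:0903.2118.
\bibitem{BG} J.~Brod and M.~Gorbahn, arXiv:1108.2036.
\bibitem{Bstt} LHCb Collaboration, arXiv:1703.02508.
\bibitem{Ktt} Belle and Belle II Collaborations, arXiv:2603.24437.
\bibitem{ATLASLQ} ATLAS Collaboration, arXiv:2401.11928.
\bibitem{tails} L.~Allwicher, D.~A.~Faroughy, F.~Jaffredo, O.~Sumensari and F.~Wilsch,
arXiv:2207.10714; L.~Allwicher, C.~Cornella, G.~Isidori and B.~A.~Stefanek, arXiv:2311.00020.
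\bibitem{CMS} CMS Collaboration, arXiv:2208.02717.
\bibitem{ABC} H.~K.~Dreiner et al., arXiv:2608.21033.
\bibitem{YR4} LHC Higgs Cross Section Working Group, arXiv:1610.07922.
\bibitem{PR} M.~Prim and D.~J.~Robinson, arXiv:2611.15869.
\end{thebibliography}

\end{document}
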